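\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[margin=1.1in]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cs}{\mathscr{C}}
\newcommand{\Ps}{\mathscr{P}}
\newcommand{\BS}{\mathscr{B}\Sigma_1}
\newcommand{\eps}{\varepsilon}
\newcommand{\zero}{\bar 0}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\BPol}{\operatorname{BPol}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\hull}{\operatorname{hull}}
\newcommand{\Span}{\operatorname{span}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Quantifier alternation in B\"uchi arithmetic]{Quantifier alternation in B\"uchi arithmetic,\\ the swaps awaken}
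\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"uchi arithmetic defines exactly the sets of vectors of natural numbers whose base-$k$ expansions form a regular language, and two blocks of quantifiers suffice to define them all. Haase and R\'o\.zycki proved that one block does not, and asked whether it is decidable if a given set has an \emph{existential} definition.

We prove that it is, in every base and every dimension. For deterministic automata, the problem is PSPACE-complete from dimension two on. We also decide whether a set is a \emph{Boolean combination} of existentially definable sets. Hence, every level of the quantifier alternation hierarchy of B\"uchi arithmetic has decidable membership. The proofs identify these fragments with levels of a concatenation hierarchy, and apply the characterization of Boolean polynomial closure by pairs and swaps due to Place and Zeitoun.
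\end{abstract}
\maketitle

\section{Introduction}

\noindent\textbf{Context.}
Fix a base $k\geq2$. \emph{B\"uchi arithmetic} is first-order logic over $(\N,0,1,+,V_k)$, where $V_k(x,y)$ says that $y$ is the largest power of $k$ dividing $x$. By the B\"uchi--Bruy\`ere theorem~\cite{buchi,bhmv}, a set of vectors is definable in this logic exactly when its base-$k$ expansions form a regular language. The \emph{existential} fragment $\Sigma_1$ is of special interest: its satisfiability problem is NP-complete~\cite{ghw}, whereas the full theory is non-elementary.

This leads to a \emph{membership problem} for each level of the quantifier alternation hierarchy: given an automaton, does the set that it describes have a definition at this level? For first-order logic on the positions of a word, the same question is the dot-depth problem. This paper solves its arithmetic counterpart.

\smallskip\noindent\textbf{State of the art.}
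Without the predicate $V_k$, the logic is Presburger arithmetic. Muchnik~\cite{muchnik} showed how to decide whether an automaton describes a Presburger set, and Leroux~\cite{leroux} gave a polynomial time algorithm. At the other end, Haase and R\'o\.zycki~\cite{hr} showed, refining a construction of Villemaire~\cite{villemaire}, that $\Sigma_2$ formulas define every set of B\"uchi arithmetic. The hierarchy thus has only three proper levels: $\Sigma_1$, its dual $\Pi_1$, and their Boolean closure $\BS$.

Haase and R\'o\.zycki also proved that $\Sigma_1$ is strictly weaker than the full logic, and that it captures the regular languages of polynomial growth. They left open whether $\Sigma_1$-definability is decidable. Starchak~\cite{starchak} then described the existentially definable subsets of $\N$ by regular expressions of a special shape. This description is for dimension one, and involves parameters that are not bounded in terms of a given automaton. To our knowledge, no membership algorithm was known for any of the three levels.

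\smallskip\noindent\textbf{Contributions.}
Our method comes from the work of Place and Zeitoun on dot-depth three~\cite{pz24,pz26}. For a class $\Cs$ of regular languages, they characterize the Boolean polynomial closure $\BPol(\Cs)$ by two equations on the syntactic monoid. The variables of these equations range over two relations, the \emph{$\Cs$-pairs} and the \emph{$\Cs$-swaps}, which record what $\Cs$ cannot distinguish. A similar result for the polynomial closure $\Pol(\Cs)$ uses only pairs~\cite{pw,pz19}. Membership for a class is thereby turned into a question about the simpler class below it. There is no general way to compute swaps, however. For dot-depth three, they are handled by using the fact that $\Cs$ is itself a Boolean polynomial closure.

We first show that B\"uchi arithmetic fits this scheme. Let $\Ps$ be the class of languages defined by a Presburger condition on the value of a word $w$ and on $k^{|w|}$. Then $\Sigma_1$ corresponds to $\Pol(\Ps)$, and $\BS$ to $\BPol(\Ps)$. The first of these statements is close to Starchak's normal form, now in arbitrary dimension.

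Our main contribution is the analysis of $\Ps$-pairs and $\Ps$-swaps. We do not compute these relations exactly. The equations involve them only up to multiplication by idempotents, and at this precision they have a geometric description. We view words as affine maps of $\Q^d$, as is done for Presburger definability in~\cite{leroux}. Pairs are then governed by the \emph{subgroup} generated by the words that evaluate to an idempotent. Swaps are governed by two parallel rational affine subspaces, together with finitely many words that map one onto the other.

\smallskip\noindent\textbf{Applications.}
For every base and dimension, $\Sigma_1$-definability is equivalent to the absence of a two-state pattern in the minimal automaton (Theorem~\ref{thm:sigma}). This answers the question of Haase and R\'o\.zycki. The problem is in PSPACE, and PSPACE-complete from dimension two on (Theorem~\ref{thm:pspace}). Definability in $\BS$ is decidable as well, and therefore so is every level of the hierarchy (Corollary~\ref{cor:all}).

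\smallskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation and states the results that we import. Section~\ref{sec:hiera} relates the logic to $\Pol(\Ps)$ and $\BPol(\Ps)$, and Section~\ref{sec:tools} develops the affine tools. We treat $\Sigma_1$ in Section~\ref{sec:sigma} and $\BS$ in Section~\ref{sec:bool}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Classes and monoids}
Let $A$ be a finite alphabet. A \emph{prevariety} is a nonempty class of regular languages over $A$ that is closed under Boolean operations and under the quotients $L\mapsto w^{-1}L$ and $L\mapsto Lw^{-1}$. For a prevariety $\Cs$, the class $\Pol(\Cs)$ consists of the finite unions of products $L_0a_1L_1\cdots a_nL_n$ with $n\geq0$, $L_i\in\Cs$ and $a_i\in A$. It is closed under union, intersection, quotients and concatenation~\cite{arfi,pz19}. Its Boolean closure is $\BPol(\Cs)$.

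The \emph{syntactic morphism} $\alpha:A^*\to M$ of a regular language $L$ is the transition morphism of its minimal automaton. It is surjective, and $M$ is ordered by letting $\alpha(u)\leq\alpha(v)$ when $xuy\in L$ implies $xvy\in L$ for all words $x,y$. We write $\omega$ for a positive integer such that $s^\omega$ is idempotent for all $s\in M$.

\subsection{Pairs and swaps}
Let $\Cs$ be a prevariety. A \emph{$\Cs$-morphism} is a morphism $\eta$ from $A^*$ onto a finite monoid, all of whose fibers belong to $\Cs$. Any finitely many languages of $\Cs$ are recognized by a single $\Cs$-morphism.

Let $\alpha:A^*\to M$ be a surjective morphism onto a finite monoid. We call $(s,t)\in M^2$ a \emph{$\Cs$-pair} if no language of $\Cs$ contains $\alpha^{-1}(s)$ and is disjoint from $\alpha^{-1}(t)$. Every $(s,s)$ is a $\Cs$-pair, and $\Cs$-pairs are closed under componentwise product~\cite{pz24}.

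We call $(q,r,s,t,e,f)\in M^6$ a \emph{$\Cs$-swap} if, for every $\Cs$-morphism $\eta$, there are words $u_q,u_r,u_s,u_t,u_e,u_f$, mapped by $\alpha$ to $q,r,s,t,e,f$ respectively, such that
\begin{equation}\label{eq:witness}
\eta(u_e)=\eta(u_eu_e)=\eta(u_qu_fu_t)\qquad\text{and}\qquad
\eta(u_f)=\eta(u_fu_f)=\eta(u_ru_eu_s).
\end{equation}
In the next two theorems, $\Cs$ is a prevariety and $L$ is a regular language. Pairs and swaps refer to the syntactic morphism $\alpha:A^*\to M$ of $L$.

\begin{theorem}[{\cite[Theorem~54]{pz19}}, extending \cite{pw}]\label{thm:pol}
We have $L\in\Pol(\Cs)$ if and only if $s^{\omega+1}\leq s^\omega ts^\omega$ for every $\Cs$-pair $(s,t)$.
\end{theorem}

\begin{theorem}[Place and Zeitoun~\cite{pz24}]\label{thm:bpol}
We have $L\in\BPol(\Cs)$ if and only if
\begin{equation}\label{eq:pair}
(eset)^{\omega+1}=(eset)^\omega\,et\,(eset)^\omega
\end{equation}
for every $t\in M$ and every $\Cs$-pair $(e,s)$ with $e$ idempotent, and
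\begin{equation}\label{eq:swap}
(eqfre)^\omega(esfte)^\omega=(eqfre)^\omega\,qft\,(esfte)^\omega
\end{equation}
for every $\Cs$-swap $(q,r,s,t,e,f)$ with $e$ and $f$ idempotent.
\end{theorem}

\subsection{B\"uchi arithmetic}
From now on, $k\geq2$ and $d\geq1$ are fixed, and $A=\{0,\dots,k-1\}^d$. We write $\zero$ for the letter $(0,\dots,0)$. Words are read most significant digit first: $\val(\eps)=0$ and $\val(wa)=k\val(w)+a\in\N^d$. For $X\subseteq\N^d$, we let $L_X=\val^{-1}(X)$. The set $X$ is definable in B\"uchi arithmetic if and only if $L_X$ is regular, and the translations in both directions are effective~\cite{bhmv}. Our algorithms take as input a deterministic automaton for $L_X$.

A set is in $\Sigma_1$ if it is defined by a block of existential quantifiers followed by a quantifier-free formula. It is in $\Pi_1$ if its complement is in $\Sigma_1$, and in $\BS$ if it is a Boolean combination of $\Sigma_1$ sets. We take $V_k(0,y)$ to be false. Neither this convention nor adding $\leq$ to the signature affects these classes.

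We use two classical descriptions of the Presburger subsets of $\N^n$. They are the Boolean combinations of linear inequalities and congruences with integer coefficients. They are also the finite unions of \emph{linear sets} $b+\N c_1+\dots+\N c_j$, with $b,c_i\in\N^n$~\cite{gs}.

\section{B\"uchi arithmetic as a concatenation hierarchy}\label{sec:hiera}

\subsection{Presburger languages}
A \emph{Presburger language} is one of the form
\[
\{w\in A^*\mid(\val(w),k^{|w|})\in Z\},\qquad\text{where $Z\subseteq\N^{d+1}$ is a Presburger set.}
\]
We denote this class by $\Ps$. It contains all finite languages. It also contains $(A^\ell)^*$ for $\ell\geq1$, because $\ell$ divides $|w|$ exactly when $k^{|w|}\equiv1\pmod{k^\ell-1}$.

\begin{fact}
The class $\Ps$ is a prevariety.
\end{fact}
\begin{proof}
An expansion of $(\val(w),k^{|w|})$ is obtained by adding a track of zeros to $w$, and then prepending the letter $(\zero,1)$. Since $L_Z$ is regular, every Presburger language is regular. Closure under Boolean operations is clear. For quotients, note that the vectors $(\val(aw),k^{|aw|})$ and $(\val(wa),k^{|wa|})$ are affine functions of $(\val(w),k^{|w|})$, for each letter $a$.
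\end{proof}

\subsection{The correspondence}

\begin{theorem}\label{thm:corr}
Let $X\subseteq\N^d$. Then $X\in\Sigma_1$ if and only if $L_X\in\Pol(\Ps)$, and $X\in\BS$ if and only if $L_X\in\BPol(\Ps)$.
\end{theorem}

\begin{proof}
\emph{From formulas to languages.} Let $X\in\Sigma_1$. With fresh existential variables, we may assume that $V_k$ is applied only to pairs of distinct variables. We may also replace $\neg V_k(x,y)$ by $x=0\vee\exists y'\,(V_k(x,y')\wedge y'\neq y)$. So $X$ is the projection of a set $Y\subseteq\N^{d'}$, built by unions and intersections from Presburger sets and from sets $\{x\mid V_k(x_i,x_j)\}$ with $i\neq j$.

The language of the latter set is the union of the products $B^*aC^*$ of the following form. The alphabet $B$ consists of the letters whose $j$-th digit is $0$, and $C$ of those whose $i$-th and $j$-th digits are $0$. The letter $a$ has a nonzero $i$-th digit and $j$-th digit $1$. Both $B^*$ and $C^*$ are Presburger languages. Hence $L_Y\in\Pol(\Ps)$, in dimension $d'$.

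Let $\pi$ be the letter-to-letter morphism that erases the extra tracks. It maps Presburger languages to Presburger languages: we quantify existentially over the erased values, and require them to be less than $k^{|w|}$. Thus $\pi(L_Y)\in\Pol(\Ps)$. Finally, $L_X=\bigcup_{n\geq0}(\zero^n)^{-1}\pi(L_Y)$. A regular language has finitely many quotients, so $L_X\in\Pol(\Ps)$. Since $X\mapsto L_X$ commutes with Boolean operations, $X\in\BS$ implies $L_X\in\BPol(\Ps)$.

\smallskip
\emph{From languages to formulas.} We show that $\val(K)\in\Sigma_1$ for all $K\in\Pol(\Ps)$. Single letters are Presburger languages, so we may assume that $K=K_1\cdots K_n$, where $K_i$ is defined by a Presburger set $Z_i$. We may also assume that for $(x,y)\in Z_i$, all coordinates of $x$ are less than $y$. Then $x\in\val(K)$ if and only if there are powers $y_0,\dots,y_n$ of $k$ and vectors $x_1,\dots,x_n\in\N^d$ with
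\[
y_n=1,\qquad x=x_1+\dots+x_n,\qquad (x_i,y_{i-1})\in y_iZ_i\quad\text{for }1\leq i\leq n.
\]
Indeed, the $i$-th factor is then the word of value $x_i/y_i$ and length $\log_k(y_{i-1}/y_i)$.

These conditions are existential. A number $y$ is a power of $k$ when $V_k(y,y)$ holds. For a linear set $Z=b+\sum_j\N c_j$, the elements of $yZ$ are the vectors $yb+\sum_jt_jc_j$ in which $y$ divides every $t_j$. Lastly, a power $y$ of $k$ divides $t$ exactly when $t=0\vee\exists y'\,(V_k(t,y')\wedge y\leq y')$.

In particular, $L_X\in\Pol(\Ps)$ implies $X=\val(L_X)\in\Sigma_1$. For the Boolean level, consider $R=\{\eps\}\cup(A\setminus\{\zero\})A^*\in\Pol(\Ps)$. The map $\val$ is a bijection from $R$ to $\N^d$, so $K\mapsto\val(K\cap R)$ commutes with Boolean operations. It sends $\Pol(\Ps)$ into $\Sigma_1$, and $L_X$ to $X$. Hence $L_X\in\BPol(\Ps)$ implies $X\in\BS$.
\end{proof}

\section{Hulls, spans and $\Ps$-pairs}\label{sec:tools}

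\subsection{Words as affine maps}
Let $G$ be the group of all maps $\xi\mapsto k^j\xi+b$ of $\Q^d$, with $j\in\Z$ and $b\in\Z[1/k]^d$. To a word $w$ we associate the map $[w]\in G$ given by
\[
[w](\xi)=k^{-|w|}(\val(w)+\xi).
\]
We have $[uv]=[u]\circ[v]$, and $[w]$ sends the unit cube $[0,1]^d$ into itself. If $w\neq\eps$, then $[w]$ is a contracting homothety. Its center $p_w=\val(w)/(k^{|w|}-1)$ lies in the unit cube.

A \emph{flat} is a nonempty affine subspace of $\Q^d$. We say that $w$ \emph{preserves} the flat $V$ if $[w](V)=V$. For $w\neq\eps$, this holds exactly when $p_w\in V$.

\begin{fact}\label{fct:flats}
Let $V$ and $V'$ be flats.
\begin{enumerate}
\item The language $\{w\mid[w](V)=V'\}$ belongs to $\Ps$.
\item Only finitely many flats of the form $[w]^{-1}(V)$ meet the unit cube.
\end{enumerate}
\end{fact}
\begin{proof}
The language in (1) is empty unless $V$ and $V'$ have the same direction. In that case, fix $p\in V$. The condition is $[w](p)\in V'$. After multiplication by $k^{|w|}$, this is a system of linear equations in $\val(w)$ and $k^{|w|}$.

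For (2), write $V=\{\xi\mid B\xi=b\}$ with $B$ and $b$ integral. Then $[w]^{-1}(V)=\{\xi\mid B\xi=b'\}$ for the integer vector $b'=k^{|w|}b-B\val(w)$. If this flat meets the cube, then $b'$ is bounded in terms of $B$.
\end{proof}

For a nonempty language $S$, let $\langle S\rangle$ be the subgroup of $G$ generated by $\{[u]\mid u\in S\}$. The \emph{span} of $S$ is the language
\[
\Span(S)=\{w\in A^*\mid[w]\in\langle S\rangle\}.
\]
If $S$ contains a nonempty word, its \emph{hull} is the least flat $\hull(S)$ containing $p_u$ for all nonempty $u\in S$. Equivalently, it is the least flat preserved by all words of $S$. Hence it depends only on $\langle S\rangle$, and every word of $\Span(S)$ preserves it.

The first assertion of the next lemma is a classical argument of Anisimov and Seifert~\cite{as}.

\begin{lemma}\label{lem:span}
Let $S$ be a nonempty regular language.
\begin{enumerate}
\item There is a finite set $F\subseteq S$ with $\langle F\rangle=\langle S\rangle$.
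\item We have $\Span(S)\in\Ps$. From a deterministic automaton for $S$, one can compute in polynomial time a conjunction of linear equations and congruences in $\val(w)$ and $k^{|w|}$ that defines $\Span(S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Trim the automaton, and let $n$ be its number of states. For each state $\sigma$, choose a shortest word $x_\sigma$ leading from the initial state to $\sigma$, and a shortest word $y_\sigma$ leading from $\sigma$ to a final state. Let $F\subseteq S$ consist of the words $x_\sigma y_\sigma$, and of the words $x_\sigma ay_{\sigma'}$ for each transition $(\sigma,a,\sigma')$. For such a transition,
\[
[x_\sigma][a][x_{\sigma'}]^{-1}=[x_\sigma ay_{\sigma'}][x_{\sigma'}y_{\sigma'}]^{-1}\in\langle F\rangle.
\]
Multiplying along the run of a word $w\in S$, ending in the state $\sigma$, gives $[w][x_\sigma]^{-1}\in\langle F\rangle$. Since $y_\sigma=\eps$, we have $x_\sigma\in F$, so $[w]\in\langle F\rangle$. This proves (1).

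We turn to (2). If $F=\{\eps\}$, the span is defined by $k^{|w|}=1$. Otherwise, let $\ell\geq1$ be the greatest common divisor of the lengths of the words in $F$. B\'ezout's identity provides $h\in\langle F\rangle$ of ratio $k^{-\ell}$. Let $p$ be the center of $h$. Whenever $\ell$ divides $|w|$, the map $[w]h^{-|w|/\ell}$ is the translation by $[w](p)-p$. Let $\Lambda$ be the $\Z[1/k]$-module generated by the vectors $b_u=[u](p)-p$ for $u\in F$.

Conjugating a translation by $h^{\pm1}$ multiplies its vector by $k^{\mp\ell}$. So the translations in $\langle F\rangle$ form a $\Z[1/k]$-module, which contains $\Lambda$. For the same reason, the products of a translation in $\Lambda$ with a power of $h$ form a group, which contains $[u]$ for all $u\in F$. This group is therefore $\langle F\rangle$. Since $k^{|w|}$ is a unit of $\Z[1/k]$, we obtain
\[
w\in\Span(S)\iff \ell\text{ divides }|w|\ \text{ and }\ \val(w)+p-k^{|w|}p\in\Lambda.
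\]

The first condition is a congruence modulo $k^\ell-1$. For the second, let $D$ be a common denominator of $p$ and all the $b_u$. The Smith normal form gives a unimodular matrix $U$ sending the lattice generated by the vectors $Db_u$ onto $m_1\Z\times\dots\times m_j\Z\times\{0\}^{d-j}$, with all $m_i\geq1$. Let $m_i'$ be the largest divisor of $m_i$ coprime to $k$. Consider the integer vector $UD(\val(w)+p-k^{|w|}p)$. The second condition says that its $i$-th coordinate is divisible by $m_i'$ for $i\leq j$, and is zero for $i>j$.

Finally, $F$ has $O(n)$ words, of length less than $2n$. The B\'ezout coefficients can thus be chosen polynomial in $n$, so that $h$, $p$ and the $b_u$ have polynomially many bits. The Smith normal form and $U$ are computable in polynomial time~\cite{kb}.
\end{proof}

\subsection{Stabilization}
We now show that, between two copies of a well-chosen word of a semigroup $S$, a $\Ps$-morphism cannot detect a factor that preserves $\hull(S)$ and is trivial in a suitable finite quotient of $G$. For a morphism $\gamma$ defined on $G$, we abbreviate $\gamma([w])$ to $\gamma(w)$.

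\begin{proposition}\label{prop:stab}
For every $\Ps$-morphism $\eta$, there is a morphism $\gamma$ from $G$ to a finite group with the following property. Every subsemigroup $S$ of $A^*$ that contains a nonempty word has an element $z$ such that $\gamma(z)=1$ and
\[
\eta(zwz)=\eta(z)\quad\text{for every word $w$ that preserves $\hull(S)$ and satisfies $\gamma(w)=1$.}
\]
\end{proposition}

Taking $w=\eps$ shows that $\eta(z)$ is idempotent. The word $z$ will be a power of a word whose center is in general position, which the next lemma provides.

\begin{lemma}\label{lem:generic}
Let $S$ be a subsemigroup of $A^*$ that contains a nonempty word. Let $\psi_1,\dots,\psi_n:\Q^d\to\Q$ be affine functions, none of which vanishes identically on $\hull(S)$. There is a nonempty $u\in S$ with $\psi_i(p_u)\neq0$ for all $i$.
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $u$ be suitable for $\psi_1,\dots,\psi_{n-1}$. If $\psi_n(p_u)\neq0$, we are done. Otherwise, the zero set $W$ of $\psi_n$ is a flat preserved by $u$. Choose a nonempty $v\in S$ with $p_v\notin W$. Since $v$ does not preserve $W$, no word $u^jv$ does, so $\psi_n(p_{u^jv})\neq0$ for all $j$. Both $p_{u^jv}$ and $p_u$ lie in the image of the unit cube under $[u^j]$. Hence $p_{u^jv}$ tends to $p_u$, and $u^jv$ is suitable for large $j$.
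\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stab}]
By quantifier elimination, $\eta(x)$ is determined, for every word $x$, by the residues of $\val(x)$ and $k^{|x|}$ modulo some $m\geq1$, together with the truth values of finitely many inequalities
\begin{equation}\label{eq:atom}
c\cdot\val(x)+c_0k^{|x|}+c_1\geq0.
\end{equation}
Write $m=m_1m_2$, where $m_1$ divides some power $k^j$ and $m_2$ is coprime to $k$. Reduction modulo $m_2$ defines a morphism $\gamma$ from $G$ to the group of affine bijections of $(\Z/m_2\Z)^d$.

Let $S$ be given, and let $V=\hull(S)$. To each inequality~\eqref{eq:atom}, associate the function $\psi(\xi)=c\cdot\xi+c_0$. Lemma~\ref{lem:generic} yields a nonempty $u\in S$ such that each of these functions either vanishes on $V$ or is nonzero at $p=p_u$. We let $z=u^n$, where $n\geq j$ is a sufficiently large multiple of $|\gamma(G)|$. Then $\gamma(z)=1$.

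Let $x$ be either $z$ or a word $zwz$ as in the statement. Thus $x$ begins and ends with $z$, preserves $V$, and satisfies $\gamma(x)=1$. We check that the data determining $\eta(x)$ do not depend on $x$. Modulo $m_1$, we have $\val(x)\equiv\val(z)$ and $k^{|x|}\equiv0$. Modulo $m_2$, we have $\val(x)\equiv0$ and $k^{|x|}\equiv1$. The left-hand side of~\eqref{eq:atom} equals
\[
k^{|x|}\,\psi([x](p))+c_1-c\cdot p.
\]
If $\psi$ vanishes on $V$, this is $c_1-c\cdot p$, because $[x](p)\in V$. Otherwise $\psi(p)\neq0$. Both $[x](p)$ and $p$ lie in the image of the unit cube under $[z]$, which is a cube of side $k^{-|z|}$. Moreover $k^{|x|}\geq k^{|z|}$. So for $n$ large enough, independently of $x$, the left-hand side has the sign of $\psi(p)$.
\end{proof}

We will use the proposition together with the following observation.

\begin{fact}\label{fct:inverse}
Let $S$ be a nonempty subsemigroup of $A^*$, and let $\gamma$ be a morphism from $G$ to a finite group. For every $w\in\Span(S)$, there is $y\in S$ with $\gamma(yw)=1$.
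\end{fact}
\begin{proof}
A nonempty subsemigroup of a finite group is a subgroup. Hence $\gamma(S)=\gamma(\langle S\rangle)$, and this group contains $\gamma(w)^{-1}$.
\end{proof}

\subsection{The $\Ps$-pairs associated to a morphism}
Let $\alpha:A^*\to M$ be a surjective morphism onto a finite monoid.

\begin{lemma}\label{lem:insep}
Let $S$ be a nonempty subsemigroup of $A^*$ and $w\in\Span(S)$. There is a $\Ps$-pair $(s,t)$ with $s\in\alpha(S)$ and $t\in\alpha(SwS)$.
\end{lemma}
\begin{proof}
If $S=\{\eps\}$, then $w=\eps$ and we take $s=t=1$. Assume otherwise, and suppose that there is no such pair. For all $s\in\alpha(S)$ and $t\in\alpha(SwS)$, choose a language of $\Ps$ that contains $\alpha^{-1}(s)$ and avoids $\alpha^{-1}(t)$. Let $\eta$ be a $\Ps$-morphism recognizing all these languages. Then $\eta(S)$ and $\eta(SwS)$ are disjoint. Take $\gamma$ and $z$ from Proposition~\ref{prop:stab}, and $y$ from Fact~\ref{fct:inverse}. The word $yw$ preserves $\hull(S)$, so $\eta(zywz)=\eta(z)$. This is a contradiction.
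\end{proof}

We call $(e,s)\in M^2$ a \emph{span pair} if $e$ is idempotent and $s\in\alpha(\Span(\alpha^{-1}(e)))$. By Lemma~\ref{lem:span}, the span pairs can be computed from $\alpha$.

\begin{proposition}\label{prop:pairs}
Let $e,s\in M$ with $e$ idempotent. If $(e,s)$ is a $\Ps$-pair, then it is a span pair. If $(e,s)$ is a span pair, then $(e,ese)$ is a $\Ps$-pair.
\end{proposition}
\begin{proof}
Let $S=\alpha^{-1}(e)$. The language $\Span(S)$ contains $S$, and belongs to $\Ps$ by Lemma~\ref{lem:span}. So it meets $\alpha^{-1}(s)$ whenever $(e,s)$ is a $\Ps$-pair. The second assertion is Lemma~\ref{lem:insep}, applied to $S$ and a word $w\in\Span(S)\cap\alpha^{-1}(s)$.
\end{proof}

\section{Existential definability}\label{sec:sigma}

Let $X\subseteq\N^d$ be such that $L=L_X$ is regular, and let $\alpha:A^*\to M$ be the syntactic morphism of $L$. For states $\sigma,\sigma'$ of the minimal automaton of $L$, let $L(\sigma)$ be the language accepted from $\sigma$, and let
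\[
S_{\sigma,\sigma'}=\{u\in A^*\mid\sigma\cdot u=\sigma\text{ and }\sigma'\cdot u=\sigma'\}.
\]

\begin{theorem}\label{thm:sigma}
The following conditions are equivalent.
\begin{enumerate}
\item $X\in\Sigma_1$.
\item For all states $\sigma,\sigma'$, if $\sigma\cdot w=\sigma'$ for some $w\in\Span(S_{\sigma,\sigma'})$, then $L(\sigma)\subseteq L(\sigma')$.
\item We have $e\leq ese$ for every span pair $(e,s)$.
\end{enumerate}
\end{theorem}

Conditions (2) and (3) are effective by Lemma~\ref{lem:span}. The former gives the optimal complexity in dimension at least two.

\begin{theorem}\label{thm:pspace}
For all $k\geq2$ and $d\geq1$, deciding whether $X\in\Sigma_1$, given a deterministic automaton for $L_X$, is in PSPACE. For $d\geq2$, the problem is PSPACE-complete.
\end{theorem}

\begin{example}
Let $d=1$, and let $X$ be the set of numbers whose expansion has no factor $11$. Clearly $X\in\Pi_1$. The words $0$ and $010$ have the same idempotent image $e$, and their maps generate $G$. So $(e,\alpha(11))$ is a span pair. Since $0\in L$ and $0110\notin L$, we get $X\notin\Sigma_1$.
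\end{example}

\subsection{Proof of Theorem~\ref{thm:sigma}}
We start with a pumping property, which also serves for the lower bound.

\begin{lemma}\label{lem:pump}
Assume that $L\in\Pol(\Ps)$. Let $S$ be a nonempty subsemigroup of $A^*$, let $w\in\Span(S)$, and let $x,y\in A^*$. If $xSy\subseteq L$, then $xSwSy$ meets $L$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:insep} gives $u\in S$ and $v\in SwS$ such that $(\alpha(u),\alpha(v))$ is a $\Ps$-pair. We have $xu^{\omega+1}y\in L$. By Theorem~\ref{thm:pol}, it follows that $xu^\omega vu^\omega y\in L$.
\end{proof}

\noindent$(1)\Rightarrow(2)$. By Theorem~\ref{thm:corr}, $L\in\Pol(\Ps)$. Let $\sigma,\sigma',w$ be as in (2), and let $S=S_{\sigma,\sigma'}$. Choose a word $x$ leading from the initial state to $\sigma$, and let $y\in L(\sigma)$. Then $xSy\subseteq L$, so $xSwSy$ meets $L$. Every word of $xSwS$ leads to $\sigma'$, whence $y\in L(\sigma')$.

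\smallskip\noindent$(2)\Rightarrow(3)$. Let $e$ be idempotent, $u\in\alpha^{-1}(e)$ and $w\in\Span(\alpha^{-1}(e))$. Given $x,y$ with $xuy\in L$, we must show that $xuwuy\in L$. Let $\sigma$ be the state reached by $xu$, and let $\sigma'=\sigma\cdot wu$. All words of $\alpha^{-1}(e)$ act on the states by the same idempotent map, so they fix $\sigma$ and $\sigma'$. Hence $wu\in\Span(S_{\sigma,\sigma'})$, and (2) gives $y\in L(\sigma)\subseteq L(\sigma')$.

\smallskip\noindent$(3)\Rightarrow(1)$. Let $(s,t)$ be a $\Ps$-pair. Then so is $(s^\omega,s^{\omega-1}t)$, which is therefore a span pair by Proposition~\ref{prop:pairs}. Thus $s^\omega\leq s^{2\omega-1}ts^\omega$. Multiplying on the left by $s$ yields $s^{\omega+1}\leq s^\omega ts^\omega$. Theorems~\ref{thm:pol} and~\ref{thm:corr} now give $X\in\Sigma_1$.\qed

\subsection{Proof of Theorem~\ref{thm:pspace}: upper bound}
We minimize the automaton, and consider each pair of states with $L(\sigma)\not\subseteq L(\sigma')$. The product automaton recognizes $S_{\sigma,\sigma'}$. So Lemma~\ref{lem:span} describes its span by polynomial-size equations and congruences. Each of them compares a quantity $\nu(w)=c\cdot\val(w)+c_0k^{|w|}$ with a constant $c_1$.

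We guess $w$ letter by letter, storing $\sigma\cdot w$ and these quantities, as in the usual automata for linear constraints~\cite{wb}. They are updated by $\nu(wa)=k\nu(w)+c\cdot a$. For a congruence, we store only the residue. For an equation, we abort as soon as $|\nu(w)|>\max(|c_1|,\|c\|_1)$, since $|\nu(w)|$ can only increase from then on. This finds a violation of condition (2) in nondeterministic polynomial space, and Savitch's theorem concludes.\qed

\subsection{Proof of Theorem~\ref{thm:pspace}: lower bound}
It suffices to treat $d=2$, because $X\in\Sigma_1$ if and only if $X\times\N\in\Sigma_1$. Fix a deterministic polynomial-space Turing machine that accepts a PSPACE-complete language. Given an input, we encode the configurations cell by cell as strings of $J\geq2$ binary digits, with an extra leading $1$. Here $J$ is polynomial in the size of the input. Let $x_0=0^J$ and $x_1=0^{J-1}1$; these strings are not configurations.

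We view a word of $A^J$ as an edge $(x,y)$ between two strings of $J$ digits. Let $E\subseteq A^J$ consist of the following edges:
\begin{itemize}
\item $(x_0,x_0)$, $(x_0,x_1)$ and $(x_1,x_0)$;
\item the edge $\beta$ from $x_0$ to the initial configuration;
\item the edge from each configuration to its successor, if it has one;
\item an edge from each accepting configuration to $x_0$.
\end{itemize}
A step of the machine is checked on windows of bounded width. So a deterministic automaton for $E$ can be built in polynomial time. Let $S$ be the submonoid of $E^*$ generated by the two words $(x_0,x_0)$ and $(x_0,x_1)(x_1,x_0)$. Fix a letter $a\neq\zero$, and let
\[
L=A^*\setminus\zero^*a\,(E^*\setminus S).
\]
Membership in $L$ is unaffected by leading zeros, so $L=L_X$ for some $X\subseteq\N^2$. A deterministic automaton for $L$ can be built in polynomial time. We claim that $L\in\Pol(\Ps)$ if and only if the machine rejects. By Theorem~\ref{thm:corr}, this proves the lower bound.

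Consider the Presburger language
\[
P=\{w\in(A^J)^*\mid\val(w)_2=k^J\val(w)_1\}.
\]
A sequence of edges belongs to $P$ exactly when it is a closed walk at $x_0$. Moreover $P\subseteq\Span(S)$. Indeed, the two generators of $S$ have lengths $J$ and $2J$, and values $(0,0)$ and $(1,k^J)$. So $\langle S\rangle$ contains the map $\xi\mapsto k^{-J}\xi$, and the translations by all $\Z[1/k]$-multiples of $(1,k^J)$.

If the machine accepts, some $w\in E^*\cap P$ uses the edge $\beta$. Then $aS\subseteq L$, while $aSwS$ is disjoint from $L$. By Lemma~\ref{lem:pump}, $L\notin\Pol(\Ps)$.

If the machine rejects, no closed walk at $x_0$ uses $\beta$, so $E^*\cap P=S$. Consequently,
\[
L=\zero^*\ \cup\ \zero^*(A\setminus\{\zero,a\})A^*\ \cup\ \zero^*a\,(A^*\setminus E^*)\ \cup\ \zero^*aP.
\]
Here $A^*\setminus E^*$ is the union of $A^*\setminus(A^J)^*$ and $(A^J)^*(A^J\setminus E)A^*$. Hence $L\in\Pol(\Ps)$.\qed

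\section{Handling Boolean combinations}\label{sec:bool}

We keep the notation $X$, $L$ and $\alpha:A^*\to M$ of Section~\ref{sec:sigma}. The definition of a $\Ps$-swap quantifies over infinitely many morphisms. We replace it by the existence of a finite object.

Let $(q,r,s,t,e,f)\in M^6$ with $e$ and $f$ idempotent. A \emph{frame} for this tuple consists of two finite nonempty sets of nonempty words $S\subseteq\alpha^{-1}(e)$ and $T\subseteq\alpha^{-1}(f)$, and of words $u_e\in S$, $u_f\in T$ and $u_q,u_r,u_s,u_t$, the last four being mapped by $\alpha$ to $q,r,s,t$. They must satisfy two conditions.
\begin{enumerate}
\item[(a)] The maps $[u_q]$ and $[u_s]$ send $\hull(T)$ onto $\hull(S)$. The maps $[u_r]$ and $[u_t]$ send $\hull(S)$ onto $\hull(T)$.
\item[(b)] We have $u_qu_fu_t\in\Span(S)$ and $u_ru_eu_s\in\Span(T)$.
\end{enumerate}
Whether given words form a frame is decidable, by linear algebra and Lemma~\ref{lem:span}.

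\begin{proposition}\label{prop:swaps}
Let $(q,r,s,t,e,f)\in M^6$ with $e$ and $f$ idempotent.
\begin{enumerate}
\item If this tuple has a frame, then $(eqf,fre,esf,fte,e,f)$ is a $\Ps$-swap.
\item If this tuple is a $\Ps$-swap, then it has a frame or all its entries equal $1$.
\end{enumerate}
\end{proposition}

We postpone the proof and first derive the characterization of $\BS$.

\begin{theorem}\label{thm:bsigma}
We have $X\in\BS$ if and only if \eqref{eq:pair} holds for every $t\in M$ and every span pair $(e,s)$, and \eqref{eq:swap} holds for every tuple that has a frame.
\end{theorem}
\begin{proof}
By Theorems~\ref{thm:corr} and~\ref{thm:bpol}, $X\in\BS$ exactly when the two equations hold for $\Ps$-pairs and $\Ps$-swaps. Neither side of~\eqref{eq:pair} changes when $s$ is replaced by $ese$. By Proposition~\ref{prop:pairs}, we may thus use span pairs instead of $\Ps$-pairs. Neither side of~\eqref{eq:swap} changes when $(q,r,s,t)$ is replaced by $(eqf,fre,esf,fte)$, and the equation is trivial when all entries equal $1$. By Proposition~\ref{prop:swaps}, we may thus use tuples with a frame instead of $\Ps$-swaps.
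\end{proof}

\begin{corollary}\label{cor:all}
In every base and dimension, membership is decidable for $\Sigma_1$, $\Pi_1$ and $\BS$, and hence for every level of the quantifier alternation hierarchy of B\"uchi arithmetic.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:pspace} handles $\Sigma_1$, and $\Pi_1$ by complementation. For $\BS$, we first test~\eqref{eq:pair} on all span pairs, and reject if it fails. We then run two searches in parallel. One enumerates the Boolean combinations of existential formulas, and accepts upon finding one that defines $X$; this is tested by comparing automata. The other enumerates finite collections of words, and rejects upon finding a frame for a tuple that violates~\eqref{eq:swap}. By Theorem~\ref{thm:bsigma}, exactly one search succeeds. The higher levels contain every definable set~\cite{hr}.
\end{proof}

Obtaining an algorithm from finite witnesses and two searches is a familiar device in finite semigroup theory, where it underlies the notion of tameness~\cite{tame}. The next example shows that $\BS$ is a proper level in every base, and that swaps are really needed.

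\begin{example}
Let $d=1$, and let $X$ be the set of numbers with an even number of nonzero digits. Then $M=\{1,s\}$ is a group. The language $\alpha^{-1}(1)$ contains $0$, and two words of coprime values: $11$ and $101$ if $k=2$, or $11$ and $12$ if $k\geq3$. Their maps generate $G$, so $(1,s)$ is a span pair. Equation~\eqref{eq:pair} fails with $e=t=1$. Hence $X\notin\BS$.

Now let $k=4$ and $L=\{0,1\}^*2A^*$. The monoid $M$ consists of the identity and the two left zeros $s=\alpha(2)$ and $t=\alpha(3)$. It satisfies~\eqref{eq:pair} for all values of the variables. The sets $S=T=\{0,1\}$ have hull $\Q$ and span $A^*$. With $u_e=u_f=0$, $u_q=u_r=\eps$, $u_s=2$ and $u_t=3$, they form a frame for $(1,1,s,t,1,1)$. For this tuple, \eqref{eq:swap} reads $s=t$. So this set is not in $\BS$ either.
\end{example}

\subsection{Proposition~\ref{prop:swaps}: from frames to swaps}
Fix a frame and a $\Ps$-morphism $\eta$. The semigroups $S^+\subseteq\alpha^{-1}(e)$ and $T^+\subseteq\alpha^{-1}(f)$ have the same hulls and spans as $S$ and $T$. Proposition~\ref{prop:stab} provides a morphism $\gamma$, a word $z\in S^+$ and a word $z'\in T^+$. By (b) and Fact~\ref{fct:inverse}, there are $y\in S^+$ and $y'\in T^+$ with
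\[
\gamma(yu_qu_fu_t)=\gamma(y'u_ru_eu_s)=1.
\]
We define
\[
w_q=zyu_qz',\quad w_r=z'y'u_rz,\quad w_s=u_eu_sz',\quad w_t=u_fu_tz,\quad w_e=z,\quad w_f=z'.
\]
The images of these words under $\alpha$ are $eqf$, $fre$, $esf$, $fte$, $e$ and $f$. The elements $\eta(w_e)$ and $\eta(w_f)$ are idempotent. We have
\[
w_qw_fw_t=z\,(yu_qz'z'u_fu_t)\,z.
\]
The word in parentheses preserves $\hull(S)$ by (a). Its image under $\gamma$ is trivial, because $\gamma(z')=1$. Hence $\eta(w_qw_fw_t)=\eta(z)=\eta(w_e)$. In the same way, $w_rw_ew_s=z'(y'u_rzzu_eu_s)z'$ has image $\eta(w_f)$. So the six words satisfy~\eqref{eq:witness}. As $\eta$ was arbitrary, this proves the first assertion.

\subsection{Proposition~\ref{prop:swaps}: from swaps to frames}
Let $(q,r,s,t,e,f)$ be a $\Ps$-swap. The class $\Ps$ is countable. Enumerate it, and let $\eta_n$ be a $\Ps$-morphism recognizing its first $n$ languages. For each $n$, choose words $u_q,u_r,u_s,u_t,u_e,u_f$ satisfying~\eqref{eq:witness} for $\eta_n$. These words depend on $n$, which we omit from the notation.

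Fix a nonprincipal ultrafilter on $\N$. A property holds \emph{almost always} if the set of indices $n$ where it holds is in the ultrafilter. Such properties are closed under finite conjunction, and a sequence with finitely many values is almost always equal to one of them. By the choice of $\eta_n$, we have the following.
\begin{itemize}
\item[$(*)$] For each fixed $K\in\Ps$, almost always, the words $u_e$, $u_eu_e$, $u_qu_fu_t$ are all in $K$ or all outside $K$. The same holds for $u_f$, $u_fu_f$, $u_ru_eu_s$.
\end{itemize}
If one of $u_e,u_f$ is almost always empty, then applying $(*)$ twice with $K=\{\eps\}$ shows that all six words are. All entries of the tuple then equal $1$. So we assume that $u_e$ and $u_f$ are almost always nonempty.

\smallskip\noindent\textbf{Step 1: two flats.}
Among the flats that almost always contain $p_{u_e}$, let $V$ be one of minimal dimension; there is at least one such flat, namely $\Q^d$. The intersection of two such flats is again one. So $V$ is included in all of them. We define $V'$ from $u_f$ in the same way. Both flats are independent of $n$, and both meet the unit cube. Let
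\[
S_0=\{w\in A^+\mid\alpha(w)=e,\ [w](V)=V\},\qquad
T_0=\{w\in A^+\mid\alpha(w)=f,\ [w](V')=V'\}.
\]
These languages are regular by Fact~\ref{fct:flats}. Almost always, $u_e\in S_0$ and therefore $p_{u_e}\in\hull(S_0)$. By minimality, $V\subseteq\hull(S_0)$. The reverse inclusion holds because every word of $S_0$ preserves $V$. Hence $\hull(S_0)=V$, and likewise $\hull(T_0)=V'$.

\smallskip\noindent\textbf{Step 2: the four words exchange the flats.}
By Fact~\ref{fct:flats}(1) and $(*)$, the word $u_qu_fu_t$ almost always preserves $V$. For these indices,
\[
[u_t](V)=[u_qu_f]^{-1}(V)\qquad\text{and}\qquad[u_fu_t](V)=[u_q]^{-1}(V).
\]
The left-hand sides show that these flats meet the unit cube. By Fact~\ref{fct:flats}(2), the right-hand sides then take finitely many values. So there are fixed flats $W_1$ and $W_2$ such that, almost always,
\[
[u_t](V)=W_1,\qquad[u_f](W_1)=W_2,\qquad[u_q](W_2)=V.
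\]
Apply $(*)$ to the Presburger language $\{w\mid[w](W_1)=W_2\}$. Almost always, we get $[u_fu_f](W_1)=W_2$, that is, $[u_f](W_2)=[u_f](W_1)$. Since $[u_f]$ is injective, $W_1=W_2$. Thus $u_f$ almost always preserves $W_1$, and $V'\subseteq W_1$ by minimality. In particular, $\dim V'\leq\dim W_1=\dim V$.

The same argument applies to $u_ru_eu_s$. It yields a flat $W_1'\supseteq V$ such that, almost always, $[u_s](V')=W_1'$ and $[u_r](W_1')=V'$. Hence $\dim V\leq\dim W_1'=\dim V'$. All four flats therefore have the same dimension, so $W_1=V'$ and $W_1'=V$. We conclude that, almost always,
\begin{equation}\label{eq:exchange}
[u_q](V')=[u_s](V')=V\qquad\text{and}\qquad[u_r](V)=[u_t](V)=V'.
\end{equation}

\smallskip\noindent\textbf{Step 3: the frame.}
By Lemma~\ref{lem:span}, $\Span(S_0)$ and $\Span(T_0)$ belong to $\Ps$. They almost always contain $u_e$ and $u_f$, respectively. So $(*)$ gives, almost always,
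\begin{equation}\label{eq:inspan}
u_qu_fu_t\in\Span(S_0)\qquad\text{and}\qquad u_ru_eu_s\in\Span(T_0).
\end{equation}
Fix one index $n$ for which $u_e\in S_0$, $u_f\in T_0$, and both~\eqref{eq:exchange} and~\eqref{eq:inspan} hold. By Lemma~\ref{lem:span}(1), there are finite sets $S\subseteq S_0$ and $T\subseteq T_0$ with $\langle S\rangle=\langle S_0\rangle$ and $\langle T\rangle=\langle T_0\rangle$. We may add $u_e$ to $S$ and $u_f$ to $T$. Hulls and spans depend only on the generated groups. Hence~\eqref{eq:exchange} is condition (a), and~\eqref{eq:inspan} is condition (b). We have built a frame, which completes the proof of Proposition~\ref{prop:swaps}.\qed

\section{Conclusion}

We decided membership for every level of the quantifier alternation hierarchy of B\"uchi arithmetic. The proper levels come from the polynomial closure and the Boolean polynomial closure of the Presburger languages. For this class, the pairs and swaps in the equations of Place and Zeitoun can be replaced by finite witnesses in an affine group.

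Several questions remain. Our algorithm for $\BS$ comes with no complexity bound; a bound on the size of frames would provide one. We have not determined the exact complexity of $\Sigma_1$-membership in dimension one. Finally, we do not know whether separation by $\Sigma_1$ or $\BS$ sets is decidable.

\begin{thebibliography}{99}

\bibitem{tame}
J.~Almeida and B.~Steinberg.
On the decidability of iterated semidirect products with applications to complexity.
\emph{Proc. London Math. Soc.}, 80:50--74, 2000.

\bibitem{as}
A.~V. Anisimov and F.~D. Seifert.
Zur algebraischen Charakteristik der durch kontext-freie Sprachen definierten Gruppen.
\emph{Elektron. Informationsverarb. Kybernet.}, 11:695--702, 1975.

\bibitem{arfi}
M.~Arfi.
Op\'erations polynomiales et hi\'erarchies de concat\'enation.
\emph{Theoret. Comput. Sci.}, 91:71--84, 1991.

\bibitem{bhmv}
V.~Bruy\`ere, G.~Hansel, C.~Michaux and R.~Villemaire.
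Logic and $p$-recognizable sets of integers.
\emph{Bull. Belg. Math. Soc.}, 1:191--238, 1994.

\bibitem{buchi}
J.~R. B\"uchi.
Weak second-order arithmetic and finite automata.
\emph{Z. Math. Logik Grundlagen Math.}, 6:66--92, 1960.

\bibitem{gs}
S.~Ginsburg and E.~H. Spanier.
Semigroups, Presburger formulas, and languages.
\emph{Pacific J. Math.}, 16:285--296, 1966.

\bibitem{ghw}
F.~Gu\'epin, C.~Haase and J.~Worrell.
On the existential theories of B\"uchi arithmetic and linear $p$-adic fields.
In \emph{LICS}, 2019.

\bibitem{hr}
C.~Haase and J.~R\'o\.zycki.
On the expressiveness of B\"uchi arithmetic.
In \emph{FoSSaCS}, 2021.

\bibitem{kb}
R.~Kannan and A.~Bachem.
Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix.
\emph{SIAM J. Comput.}, 8:499--507, 1979.

\bibitem{leroux}
J.~Leroux.
A polynomial time Presburger criterion and synthesis for number decision diagrams.
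In \emph{LICS}, 2005.

\bibitem{muchnik}
A.~A. Muchnik.
The definable criterion for definability in Presburger arithmetic and its applications.
\emph{Theoret. Comput. Sci.}, 290:1433--1444, 2003.

\bibitem{pw}
J.-\'E. Pin and P.~Weil.
Polynomial closure and unambiguous product.
\emph{Theory Comput. Syst.}, 30:383--422, 1997.

\bibitem{pz19}
T.~Place and M.~Zeitoun.
Generic results for concatenation hierarchies.
\emph{Theory Comput. Syst.}, 63:849--901, 2019.

\bibitem{pz24}
T.~Place and M.~Zeitoun.
Dot-depth three, return of the $\mathscr{J}$-class.
In \emph{LICS}, 2024.

\bibitem{pz26}
T.~Place and M.~Zeitoun.
A generic characterization of Boolean polynomial closure and application to the dot-depth hierarchy.
arXiv:2612.08408, 2026.

\bibitem{starchak}
M.~Starchak.
Existential definability of unary predicates in B\"uchi arithmetic.
In \emph{CiE}, 2024.

\bibitem{villemaire}
R.~Villemaire.
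The theory of $\langle\N,+,V_k,V_l\rangle$ is undecidable.
\emph{Theoret. Comput. Sci.}, 106:337--349, 1992.

\bibitem{wb}
P.~Wolper and B.~Boigelot.
On the construction of automata from linear arithmetic constraints.
In \emph{TACAS}, 2000.

\end{thebibliography}

\end{document}
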